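\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cour}{\mathrm{Cour}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\cl}{\mathrm{cl}}
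\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title{A classification of $L_\infty$-morphisms between twisted higher Courant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Zambon, Fiorenza and Miti recently constructed an $L_\infty$-morphism from the higher Courant algebra twisted by a closed $(r{+}1)$-form to the untwisted higher Courant algebra of the next degree. We determine all local $L_\infty$-morphisms between the higher Courant algebras twisted by a closed $(r{+}1)$-form $\sigma$ and by a closed $(s{+}1)$-form $\tau$ on an $n$-manifold, for $r\le n$ and $s\le n+1$. Each is homotopic to exactly one strict morphism from an explicit list, and every component of the space of morphisms is contractible. In all degrees, and with no locality or continuity assumption, an anchor-preserving morphism exists if and only if $\tau$ is exact, or $r=s$ and $[\tau]$ is a multiple of $[\sigma]$. It follows that the quasi-isomorphism type of a higher Courant algebra determines the manifold, the degree, and the twisting class up to a nonzero factor. The main tool is a Weil model for the local cohomology of these algebras.
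\end{abstract}

\tableofcontents

\section{Introduction}

Two basic facts about Courant algebroids were found in the late nineties. \v{S}evera \cite{Sev} classified the exact ones by a class in $H^3(M,\R)$, and Roytenberg and Weinstein \cite{RW} organized the sections of any Courant algebroid into a Lie $2$-algebra. Zambon \cite{Zam} later extended the second construction to the bundle $TM\oplus\wedge^{r-1}T^*M$ twisted by a closed $(r{+}1)$-form $\sigma$. Using Getzler's derived brackets \cite{Get10}, he obtained a Lie $r$-algebra $\Cour^{r-1}_\sigma$. These algebras receive the multisymplectic observables \cite{MZ} and project onto the higher Atiyah algebras. Bunk, M\"uller, Nuiten and Szabo \cite[\S6]{BMNS} study this projection and a family of intermediate algebras; see \cite{FRS} for $r=2$.

Zambon also found a morphism $\Cour^0_\sigma\to\Cour^1_0$ with linear part $X+f\mapsto X+df$ \cite[Thm.~7.1]{Zam}, and asked for higher analogues. Fiorenza and Miti \cite[Thm.~B]{FM} gave one for every $r$: they realize source and target as homotopy fibers, and obtain a morphism $\Cour^{r-1}_\sigma\to\Cour^r_0$ from a commutative square of $L_\infty$-morphisms between DGLAs. Their theorem produces one homotopy class, for consecutive degrees and an untwisted target. Here we remove both restrictions and find all the local morphisms.

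\medskip
Let $M$ be a connected manifold of dimension $n\geq1$, let $r,s\ge1$, and let $\sigma\in\Omega^{r+1}(M)$ and $\tau\in\Omega^{s+1}(M)$ be closed. We study $L_\infty$-morphisms
\[
\Cour^{r-1}_\sigma\longrightarrow\Cour^{s-1}_\tau .
\]
A morphism or homotopy is \emph{local} if its components are polydifferential operators, as the brackets themselves are. A morphism is \emph{anchored} if it commutes with the projections onto the vector fields.

After a change of variables, $\Cour^{r-1}_\sigma$ becomes the last member of a family $\K^{r,a}_\sigma$, $1\le a\le r$, of abelian extensions of the vector fields by the forms of degree less than $a$. The first member is the higher Atiyah algebra. An anchored morphism into such an extension is a solution of a linear equation, so the problem is to compute the cohomology of the source with coefficients in forms. We do this with the algebra
\[
W=\Omega(M)[u_1,\dots,u_n,c_1,\dots,c_n,y,F],\qquad du_i=c_i-\tr R^i,\qquad dy=\sigma-F,
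\]
where $R$ is the curvature of a Riemannian metric. Give $c_i$ weight $i$, give $F$ weight $a$, and let $W^{\ge b}$ be the ideal of weight at least $b$. Let $\overline W_b$ be the kernel of the map $W/W^{\ge b}\to\Omega(M)/\Omega^{\ge b}(M)$ that kills $u_i$, $y$ and their differentials.

\begin{bigthm}[A Weil model for the space of morphisms]\label{thmA}
Let $1\le a\le r$ and $1\le b\le\min(s,n+1)$. An anchored local $L_\infty$-morphism $\K^{r,a}_\sigma\to\K^{s,b}_\tau$ exists if and only if $\tau$ is exact in $W/W^{\ge b}$. In that case the homotopy classes of such morphisms form a torsor over $H^s(\overline W_b)$, and each component of the space of such morphisms has $\pi_j\cong H^{s-j}(\overline W_b)$ for $j\geq 1$.
\end{bigthm}

The bound $b\le n+1$ loses nothing, since $\K^{s,b}_\tau=\K^{s,n+1}_\tau$ for larger $b$. For Courant algebras the model can be evaluated completely, and the anchor condition can be dropped. Below, $\dv$ is the Riemannian divergence and $\omega$ is the differential form part of an element.

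\begin{bigthm}[Classification of local morphisms]\label{thmB}
Let $r\le n$ and $s\le n+1$. Every local $L_\infty$-morphism $\Cour^{r-1}_\sigma\to\Cour^{s-1}_\tau$ is homotopic, by a local homotopy, to exactly one of the following:
\begin{enumerate}
\item the zero morphism;
\item the strict morphisms
\[
\Psi_{\lambda,B,\mu}(X+\omega)=X+\lambda\omega+\iota_XB+\mu\dv X,
\]
where $\lambda,\mu\in\R$ and $B\in\Omega^s(M)$ satisfy
\[
\tau=\lambda\sigma+dB,\qquad \lambda=0\ \text{ unless } r=s,\qquad \mu=0\ \text{ unless } s=1 .
\]
\end{enumerate}
Every component of the space of local morphisms is contractible. Two local morphisms are homotopic if and only if they induce the same map on $H^0$.
\end{bigthm}

The maps in this list are built from familiar operations; the content of the theorem is that there are no others. Locality is needed for this (Remark~\ref{rem:nonlocal}), but it is not needed for the existence question.

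\begin{bigthm}[Existence and rigidity]\label{thmC}
Let $r,s\ge1$ be arbitrary, and regard the higher Courant algebras as abstract $L_\infty$-algebras over $\R$.
\begin{enumerate}
\item An anchored $L_\infty$-morphism $\Cour^{r-1}_\sigma\to\Cour^{s-1}_\tau$ exists if and only if $[\tau]=0$, or $r=s$ and $[\tau]\in\R[\sigma]$.
\item Let $M'$ be another connected manifold of positive dimension and let $\tau'\in\Omega^{s+1}(M')$ be closed. Then $\Cour^{r-1}_\sigma(M)$ and $\Cour^{s-1}_{\tau'}(M')$ are quasi-isomorphic if and only if $r=s$ and $\phi^*[\tau']=\lambda[\sigma]$ for some diffeomorphism $\phi\colon M\to M'$ and some $\lambda\ne0$.
\end{enumerate}
\end{bigthm}

The situation of \cite{Zam,FM} is the case $s=r+1$, $\tau=0$.

\begin{bigcor}[From twisted to untwisted Courant algebras]\label{corD}
Let $r\le n$. The nonzero homotopy classes of local morphisms $\Cour^{r-1}_\sigma\to\Cour^r_0$ correspond bijectively to the closed forms $B\in\Omega^{r+1}(M)$. The chain map $X+\omega\mapsto X+d\omega$ extends to a local $L_\infty$-morphism, given by the closed formula \eqref{eq:Z}. This extension is unique up to homotopy and has $B=0$. The morphism of \cite{FM} acts on $H^0$ as the class $B=\sigma$ does.
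\end{bigcor}

Our method comes from the cohomology of Lie algebras of vector fields. The part of $W$ without $y$ and $F$, and the invariant theory behind it, go back to Gelfand--Fuks \cite{GF}, Losik, Tsujishita \cite{Tsu} and De Wilde--Lecomte \cite{DWL}; see \cite{Fuk}. We extend this computation to the algebras $\K^{r,a}_\sigma$. The closest precedents for Theorem~\ref{thmB} are \v{S}evera's classification, which concerns bundle isomorphisms for $r=s=2$, and the description by Grabowski and Poncin \cite{GP} of the automorphisms of $\Cour^0_0$, the Lie algebra of first-order differential operators. For compact parallelizable $M$, Billig and Neeb \cite{BN} computed the continuous second cohomology of the vector fields with values in $\Omega^p/d\Omega^{p-1}$. This group contains the extension class of $H^0(\Cour^p_\sigma)$, and their work is the closest precedent for Theorem~\ref{thmC}(1). Theorem~\ref{thmC}(2) uses the theorem of Shanks--Pursell \cite{SP} in the form proved by Grabowski \cite{Gra}.

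\medskip
Section~\ref{sec:back} sets up local cochains and the algebras $\K^{r,a}_\sigma$. Section~\ref{sec:weil} constructs the Weil model and proves Theorem~\ref{thmA}. Section~\ref{sec:class} proves Theorem~\ref{thmB}, Corollary~\ref{corD} and Theorem~\ref{thmC}, in this order. Section~\ref{sec:out} lists what remains open. The computation on formal jets is in Appendix~\ref{app}.

\subsection*{Notations and conventions}

Manifolds are smooth, Hausdorff, second countable and without boundary. We write $\Omega=\Omega(M)$ and $\X=\X(M)$, and we fix a Riemannian metric on $M$. Differentials have degree $+1$. Signs follow the Koszul rule for the total degree, and $S[x_1,x_2,\dots]$ is the free graded-commutative algebra over $S$ on the listed generators. Repeated coordinate indices are summed.

For square matrices $A_0,A_1$ of degree one over a commutative differential graded algebra, put
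\[
\cs_i(A_0,A_1)=i\int_0^1\tr\big((A_1-A_0)R_t^{\,i-1}\big)\,dt,
\]
where $R_t$ is the curvature of $(1-t)A_0+tA_1$. We use three standard properties of this Chern--Simons form. It is invariant under simultaneous gauge transformations. Its differential is $\tr R_1^i-\tr R_0^i$. The element $\cs_i(A_0,A_1)+\cs_i(A_1,A_2)-\cs_i(A_0,A_2)$ is exact.

\section{Background}\label{sec:back}

\subsection{Local \texorpdfstring{$L_\infty$}{L-infinity}-algebras and their cochains}

Let $\fa$ be the space of sections of a finite-rank graded vector bundle concentrated in degrees $\le0$. Let $\A=\A(\fa)$ be the algebra of graded-symmetric polydifferential operators $\fa[1]^{\otimes k}\to\Omega$, $k\ge0$, locally of finite order. We write $\A^{g,q}$ for those of cochain degree $g$, called the \emph{ghost degree}, with values in $\Omega^q$. Each $\A^{g,q}$ is the space of global sections of a sheaf of $C^\infty$-modules, and $\A^{0,\bullet}=\Omega$. The ideal of positive ghost degree is $\A_+$, and the ideal of form degree at least $b$ is $\A^{\ge b}$. The component of form degree $q$ of $\beta\in\A$ is $\beta_q$.

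In a chart, $\A$ is freely generated over the smooth functions by the $dx^i$ and by the derivatives $\partial_K\varphi^A$ of the components of the \emph{generic element} $\varphi$ of $\fa$, which has total degree one. The de Rham differential is $d=dx^i\partial_i$, with $\partial_i$ the total derivative.

A local $L_\infty$-structure on $\fa$ is the same as its Chevalley--Eilenberg differential
\[
\delta\varphi=-l_1(\varphi)-\tfrac12l_2(\varphi,\varphi)-\cdots .
\]
This is a square-zero derivation of $\A$ of bidegree $(1,0)$ that kills $\Omega$ and commutes with the $\partial_i$. A local morphism $\fa\to\fa'$ is a substitution that expresses the generic element of $\fa'$ through that of $\fa$ and is compatible with $\delta$.

All our algebras have $\X$ as a summand in degree zero. The projection $\rho$ onto it is the \emph{anchor}. The corresponding part $\xi=\xi^i\partial_i$ of $\varphi$ satisfies
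\begin{equation}\label{eq:xi}
\delta\xi^i=-\xi^j\partial_j\xi^i .
\end{equation}
For degree reasons, only the linear component $f_1$ of a morphism can have a vector field part, so $f$ is anchored precisely when $\rho f_1=\rho$. Define derivations of $\A$ by
\[
\iota=\xi^i\frac{\partial}{\partial(dx^i)},\qquad \Lie=[\iota,d],\qquad D_0=\delta+\Lie,\qquad D=D_0+d .
\]
The derivation $\iota$ is even, of bidegree $(1,-1)$, and $\Lie$ is the Lie derivative along $\xi$. Thus $(\A^{\bullet,q},D_0)$ is the complex of local cochains of $\fa$ with coefficients in the module $\Omega^q$. The next identity is well known in BRST theory; see \cite{BDK}.

\begin{lemma}\label{lem:conj}
One has $D=e^\iota(d+\delta)e^{-\iota}$. Hence $\omega\mapsto\widehat\omega:=e^\iota\omega$ is a morphism of differential graded algebras $(\Omega,d)\to(\A,D)$.
\end{lemma}
\begin{proof}
The derivations $[\iota,\delta]$ and $[\iota,\Lie]$ vanish in form degree zero. They send $dx^i$ to $\xi^j\partial_j\xi^i$ and $-2\xi^j\partial_j\xi^i$, respectively, so $[\iota,\delta]+\frac12[\iota,\Lie]=0$. Further commutators with $\iota$ are derivations that lower the form degree by two, and therefore vanish. Now expand $e^{\ad_\iota}(d+\delta)$. The argument uses \eqref{eq:xi}, but not $\delta^2=0$.
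\end{proof}

\subsection{Higher Courant \texorpdfstring{$L_\infty$}{L-infinity}-algebras}

We start from the DGLA $\g_{r,\sigma}$ of \cite[\S3.1]{FM}. It is the semidirect product of the algebra of contractions $\iota_X$ and Lie derivatives $\Lie_X$ with $\Omega[r]$, and its differential is
\[
d_\sigma\iota_X=\Lie_X+\iota_X\sigma,\qquad d_\sigma\Lie_X=-\Lie_X\sigma,\qquad d_\sigma\omega=d\omega .
\]
By \cite[Thm.~A]{FM} and its proof, Zambon's algebra is obtained by applying Getzler's derived brackets to $\g_{r,\sigma}$. Its underlying complex is
\[
\Omega^0\to\Omega^1\to\cdots\to\Omega^{r-2}\to\X\oplus\Omega^{r-1},
\]
in degrees $1-r,\dots,0$. The generic element is $(\xi,\gamma)$, where $\gamma=\sum_{q<r}\gamma_q$ and $\gamma_q\in\A^{r-q,q}$. Regard $z=\iota+\gamma$ as an element of $\g_{r,\sigma}^{<0}$ of total degree zero. The $\g^0_{r,\sigma}$-component of $d_\sigma z$ is
\[
h=-\Lie+\eta,\qquad \eta=d\gamma_{r-1}-\iota\sigma\in\A^{1,r}.
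\]

\begin{definition}[Higher Courant algebra]
The $L_\infty$-algebra $\Cour^{r-1}_\sigma$ is the complex above, with the brackets encoded by
\begin{equation}\label{eq:getzler}
\delta z+d_\sigma z=\frac{\ad_z}{e^{\ad_z}-1}\,h .
\end{equation}
\end{definition}

This is the generating series of the derived brackets of \cite{Get10,Ban}. Sign conventions vary in the literature, and \eqref{eq:getzler} fixes ours. The vector field component of \eqref{eq:getzler} reads $[\delta,\iota]=\frac12[\iota,\Lie]$, which is \eqref{eq:xi}. The binary bracket in degree zero is the twisted Courant bracket
\begin{equation}\label{eq:bracket}
[X+\omega,Y+\omega']=[X,Y]+\Lie_X\omega'-\Lie_Y\omega-\tfrac12d(\iota_X\omega'-\iota_Y\omega)+\iota_X\iota_Y\sigma .
\end{equation}

\begin{definition}[The algebras $\K^{r,a}_\sigma$]
Let $1\le a\le r$. The $L_\infty$-algebra $\K^{r,a}_\sigma$ has underlying space $\X\oplus(\Omega/\Omega^{\ge a})[r-1]$ and generic element $(\xi,\alpha)$, where $\alpha=\sum_{q<a}\alpha_q$ and $\alpha_q\in\A^{r-q,q}$. The differential $\delta$ is defined by \eqref{eq:xi} and
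\begin{equation}\label{eq:K}
D\alpha\equiv\widehat\sigma\pmod{\A^{\ge a}} .
\end{equation}
\end{definition}

Explicitly, $\delta\alpha_q=\widehat\sigma_q-d\alpha_{q-1}-\Lie\alpha_q$. So the only operations are $d$, the Lie derivative, the bracket of vector fields, and the contractions $\pm\iota_{X_1}\cdots\iota_{X_k}\sigma$ for $k\ge r+2-a$. To check $\delta^2=0$, note that $\delta^2\xi=0$, so $\delta^2$ commutes with $\iota$. Lemma~\ref{lem:conj} then gives $\delta^2=D^2$, and $\delta^2\alpha\equiv D\widehat\sigma=0$ modulo $\A^{\ge a}$. Since $\delta^2\alpha$ has form degree less than $a$, it vanishes.

The underlying complexes are those of the family in \cite[\S6]{BMNS}. We need a comparison with derived brackets only for $a=r$. A similar change of variables, also governed by Bernoulli numbers, occurs in \cite{MZ}.

\begin{proposition}\label{prop:lin}
The substitution $\alpha=\frac{e^\iota-1}{\iota}\gamma$ defines an anchored local isomorphism $\Cour^{r-1}_\sigma\cong\K^{r,r}_\sigma$. Its linear part is the identity, and its inverse is $\gamma=\frac{\iota}{e^\iota-1}\alpha$.
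\end{proposition}
\begin{proof}
Both series are finite because $\iota$ lowers the form degree. It remains to deduce \eqref{eq:K} from \eqref{eq:getzler}. Adjoin a vector $\bv$ of degree $r$ to $\A$. Let derivations of $\A$ kill $\bv$, and let a form $\omega$ act on $\A\oplus\R\bv$ by $\bv\mapsto\omega$, $\A\mapsto0$. The bracket of $\g_{r,\sigma}$ becomes the commutator, and $\delta+d_\sigma$ becomes the commutator with $Q=\delta+d+\sigma$. By \eqref{eq:getzler},
\[
e^zQe^{-z}=Q-\frac{e^{\ad_z}-1}{\ad_z}[Q,z]=Q-h .
\]
Apply both sides to $\bv$. One has $e^{-z}\bv=\bv-e^{-\iota}\alpha$, and $e^z$ acts on $\A$ as $e^\iota$. By Lemma~\ref{lem:conj} the result is $\widehat\sigma-D\alpha=\sigma-\eta$, which lies in $\A^{\ge r}$.
\end{proof}

From now on we identify these two algebras.

\subsection{Spaces of local morphisms}

Let $\Omega_k$ be the algebra of polynomial forms on the $k$-simplex, with differential $d_\Delta$. The $k$-simplices of the space $\Map(\fa,\fa')$ are the local morphisms $\fa\to\Omega_k\otimes\fa'$, that is, the substitutions with coefficients in $\Omega_k\otimes\A_+(\fa)$ compatible with $d_\Delta+\delta$. The $1$-simplices are the local homotopies.

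Take $\fa'=\K^{s,b}_\tau$. The image $\psi$ of its generic vector field has ghost degree one, and so has degree zero in $\Omega_k$. Equation \eqref{eq:xi} forces $d_\Delta\psi=0$. Hence $\Map(\fa,\K^{s,b}_\tau)$ is a disjoint union of subspaces $\Map_\psi$, indexed by the operator $\psi=\rho f_1$.

\begin{lemma}\label{lem:map}
Put $C=\A_+/(\A_+\cap\A^{\ge b})$, where $\A=\A(\fa)$.
\begin{enumerate}
\item The vertices of $\Map_\rho$ are the solutions $\beta\in C^s$ of $D\beta=\widehat\tau$. Two of them are homotopic if and only if they differ by an element of $DC^{s-1}$. At each vertex, $\pi_j\cong H^{s-j}(C,D)$ for $j\ge1$.
\item One has $\pi_j\Map_0\cong H^{s-j}(C,d+\delta)$ for $j\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be the image of the generic form of the target. By \eqref{eq:K}, the $k$-simplices are the $\beta\in(\Omega_k\otimes C)^s$ with $(d_\Delta+D)\beta=\widehat\tau$ in the first case, and with $(d_\Delta+d+\delta)\beta=0$ in the second. For any complex $C$, the simplicial vector space of $s$-cocycles of $\Omega_\bullet\otimes C$ has $\pi_j=H^{s-j}(C)$; see \cite{Get09}. In the first case, translate by a vertex to reduce to this.
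\end{proof}

\section{A Weil model for the local cohomology}\label{sec:weil}

In this section $\A=\A(\K^{r,a}_\sigma)$.

\subsection{The characteristic morphism}

Let $\Gamma$ be the matrix of the Levi-Civita connection in a coordinate frame, let $R$ be its curvature, and put $t_i=\tr R^i\in\Omega^{2i}$. Then $t_i=0$ for odd $i$.

\begin{definition}[The Weil model]
Let $W=\Omega[u_1,\dots,u_n,c_1,\dots,c_n,y,F]$, where
\[
\begin{array}{c|cccc}
 & u_i & c_i & y & F\\ \hline
\text{degree} & 2i-1 & 2i & r & r+1\\
\text{weight} & 0 & i & 0 & a\\
\text{differential} & c_i-t_i & 0 & \sigma-F & 0
\end{array}
\]
and $\Omega$ has weight zero and its usual differential. The differential ideal $W^{\ge b}$ is spanned by the elements of weight at least $b$. The \emph{augmentation} $\varepsilon\colon W\to\Omega$ is the morphism of differential graded $\Omega$-algebras with $u_i,y\mapsto0$, $c_i\mapsto t_i$ and $F\mapsto\sigma$.
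\end{definition}

Since $W=\Omega[u_i,du_i,y,dy]$, the ideal $W_+=\ker\varepsilon$ is acyclic.

To map $W$ to $\A$, consider the matrix $\vartheta^i_j=-\partial_j\xi^i$ of the operator $[\xi,-]$ in the coordinate frame. Under a change of frame $g$,
\[
\Gamma\mapsto g^{-1}\Gamma g+g^{-1}dg,\qquad \vartheta\mapsto g^{-1}\vartheta g+g^{-1}\Lie g .
\]
As $Dg=dg+\Lie g$, both $\widehat\Gamma$ and $\Gamma+\vartheta$ transform as connection matrices for $D$. The curvature of the first is $\widehat R$. Differentiating \eqref{eq:xi} gives
\begin{equation}\label{eq:flat}
D_0\vartheta+\vartheta^2=0,
\end{equation}
so the curvature $R'$ of the second has entries in $\A^{\ge1}$. Therefore
\[
\Theta(\omega)=\widehat\omega,\quad \Theta(u_i)=\cs_i(\widehat\Gamma,\Gamma+\vartheta),\quad \Theta(c_i)=\tr (R')^i,\quad \Theta(y)=\alpha,\quad \Theta(F)=\widehat\sigma-D\alpha
\]
is a globally defined morphism of differential graded algebras $\Theta\colon W\to(\A,D)$, and $\Theta(W^{\ge b})\subset\A^{\ge b}$. Its composite with $\A\to\A/\A_+=\Omega$ is $\varepsilon$. We also record that
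\begin{equation}\label{eq:div}
\Theta(u_1)=\tr(\vartheta-\iota\Gamma)=-\dv\xi .
\end{equation}

\subsection{The comparison theorem}

The local input is the following lemma, which is proved in Appendix~\ref{app}. In it, $\alpha_I$ denotes the coefficient of $dx^I$ in $\alpha$.

\begin{lemma}\label{lem:formal}
Let $M=\R^n$ with the flat metric, and let $\sigma=0$. Put $W_0=\R[u_i,c_i,y,F]\subset W$. Let $\G\subset\A$ be the $\R$-subalgebra generated by the $dx^i$, the $\partial_K\xi^i$ with $|K|\ge1$, and all the $\partial_K\alpha_I$.
\begin{enumerate}
\item The algebra $\G$ is stable under $d$ and $D_0$. Its inclusion in any stalk $\A_x$ is a quasi-isomorphism for $D_0$.
\item One has $\Theta(W_0)\subset\G$. The map $\gr\Theta$ sends $y$, $F$, $c_i$, $u_i$ to $\alpha_0$, $-d\alpha_{a-1}$, $\tr(d\vartheta)^i$ and a nonzero multiple of $\tr\vartheta^{2i-1}$, respectively.
\item For $q\le n$, the map $\gr\Theta$ identifies the weight $q$ part of $W_0$ with $H(\G^{\bullet,q},D_0)$.
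\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:comp}
For every $M$ and $\sigma$, and for $0\le q\le n$, the map $\gr^q\Theta\colon\gr^qW\to(\A^{\bullet,q},D_0)$ is a quasi-isomorphism. Hence so is $W/W^{\ge b}\to(\A/\A^{\ge b},D)$ for $b\le n+1$.
\end{theorem}
\begin{proof}
The map $\gr^q\Theta$ comes from a morphism of bounded-below complexes of fine sheaves. It therefore suffices to treat the stalk at a point $x$.

Choose coordinates near $x$ and an $r$-form $\nu$ with $d\nu=\sigma$ there. Put
\begin{equation}\label{eq:untwist}
\alpha'=\alpha-\sum_{q<a}\widehat\nu_q .
\end{equation}
The subtracted terms have positive ghost degree because $a\le r$, and $D\alpha'\equiv0$ modulo $\A^{\ge a}$. So \eqref{eq:untwist} identifies $\K^{r,a}_\sigma$ with $\K^{r,a}_0$ near $x$. By Lemma~\ref{lem:formal}, a basis of $H(\A_x^{\bullet,q},D_0)$ is given by the graded-commutative monomials of form degree $q$ in
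\begin{equation}\label{eq:gens}
\alpha'_0,\qquad -d\alpha'_{a-1},\qquad \tr(d\vartheta)^i,\qquad \cs_i(0,\vartheta)_0\qquad(1\le i\le n).
\end{equation}

In $\gr W$ the differential sends $u_i$ to $-t_i$ and $y$ to $\sigma$. Thus $y'=y-\nu$ and $u_i'=u_i+\cs_i(0,\Gamma)$ are closed in $\gr W_x$. By the Poincar\'e lemma, $H(\gr W_x)=\R[y',F,c_i,u'_i]$. Since $\gr\Theta$ is multiplicative, it remains to check that it sends these generators to the classes of \eqref{eq:gens}.

The image of $y'$ is $\alpha_0'$. The image of $F$ is
\[
(D\widehat\nu-D\alpha)_a=-d\alpha'_{a-1}+D_0\widehat\nu_a .
\]
By \eqref{eq:flat}, the curvature of $\vartheta$ is $d\vartheta$, and the curvature of $\vartheta+t\Gamma$ lies in $\A^{\ge1}$ for all $t$. Hence $\cs_i(\vartheta,\vartheta+\Gamma)\in\A^{\ge i}$, and the image of $c_i$ differs from $\tr(d\vartheta)^i$ by a $D_0$-coboundary. Finally, $\Theta(u_i')=\cs_i(0,\widehat\Gamma)+\cs_i(\widehat\Gamma,\Gamma+\vartheta)$ differs from $\cs_i(0,\Gamma+\vartheta)$ by a $D$-coboundary. Its component of form degree zero is therefore $D_0$-cohomologous to $\cs_i(0,\vartheta)_0$.

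The last assertion follows by induction on $b$ and the five lemma.
\end{proof}

Both $W/W^{\ge b}$ and $\A/\A^{\ge b}$ surject onto $\Omega/\Omega^{\ge b}$, compatibly with $\Theta$. The kernels are $\overline W_b$ and $C$. So $\Theta\colon\overline W_b\to(C,D)$ is a quasi-isomorphism, and it sends $\tau$ to $\widehat\tau$. Since $b\le s$, the complexes $\overline W_b$ and $W/W^{\ge b}$ agree in degrees $\ge s$. Together with Lemma~\ref{lem:map}(1), this proves Theorem~\ref{thmA}.

\subsection{The obstruction in terms of characteristic classes}

Let $p_j\in H^{4j}(M,\R)$ be the Pontryagin classes of $M$. Let $J_b\subset H^\bullet(M,\R)$ be the ideal generated by the products
\[
[\sigma]^k\,p_{j_1}\cdots p_{j_m}\qquad\text{with}\qquad ka+2(j_1+\dots+j_m)\ge b .
\]

\begin{corollary}
In the setting of Theorem~\ref{thmA}, an anchored local morphism $\K^{r,a}_\sigma\to\K^{s,b}_\tau$ exists whenever $[\tau]\in J_b$. If $M$ is formal, this condition is also necessary.
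\end{corollary}
\begin{proof}
The kernel of $H(M)\to H(W/W^{\ge b})$ is the image of $\varepsilon\colon H(W^{\ge b})\to H(M)$. The monomials in $F$ and the $c_i$ are closed, and the classes $[t_i]$ generate the Pontryagin algebra. So this image contains $J_b$.

The definition of $W$ makes sense with $\Omega$ replaced by any non-negatively graded commutative differential graded algebra $S$ with chosen cocycles $t_i,\sigma$. Changing these cocycles by coboundaries is compensated by translating $u_i$ and $y$. A quasi-isomorphism $S\to S'$ induces one on $W/W^{\ge b}$, as one sees by filtering by the number of factors $u_i,y$. If $M$ is formal, the kernel can thus be computed with $S=H^\bullet(M,\R)$. In that case $\varepsilon(W^{\ge b})=J_b$.
\end{proof}

\begin{example}[Cup powers]
Let $r$ be odd and $a=r$. The element $w=y\sum_{j=0}^{k-1}\sigma^jF^{k-1-j}$ satisfies $dw=\sigma^k-F^k$. So $\Theta(w)$ defines an anchored morphism
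\[
\Cour^{r-1}_\sigma\longrightarrow\K^{k(r+1)-1,\;kr}_{\sigma^k}.
\]
For the K\"ahler form of $\mathbb{CP}^2$ this gives $\Cour^0_\sigma\to\K^{3,2}_{\sigma^2}$. By Theorem~\ref{thmC}, there is no anchored morphism from $\Cour^0_\sigma$ to $\K^{3,3}_{\sigma^2}=\Cour^2_{\sigma^2}$.
\end{example}

\section{Morphisms between twisted higher Courant \texorpdfstring{$L_\infty$}{L-infinity}-algebras}\label{sec:class}

We now take $a=r$ and $b=s$. The following count is what makes the Courant case rigid.

\begin{lemma}\label{lem:count}
For a nonconstant monomial in $F$ and the $c_i$, the degree exceeds the weight by at least one, and by exactly one only for $F$ and $c_1$. Consequently $W^{\ge s}$ and $\gr^sW$ vanish in degrees $\le s$. In both complexes the cocycles of degree $s+1$ are the elements $\lambda F+\mu c_1$ with $\lambda,\mu\in\R$, where $\lambda=0$ unless $r=s$ and $\mu=0$ unless $s=1$.
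\end{lemma}
\begin{proof}
For $F^k\prod c_i^{m_i}$, degree minus weight equals $k+\sum im_i$. So an element of weight $\ge s$ has degree $\ge s+1$. If equality holds, it is of the stated form with $\lambda,\mu\in C^\infty(M)$. It is closed precisely when these functions are constant.
\end{proof}

\subsection{The vector field component}

\begin{lemma}\label{lem:dich}
A local morphism $f\colon\Cour^{r-1}_\sigma\to\Cour^{s-1}_\tau$ satisfies $\rho f_1=\rho$ or $\rho f_1=0$.
\end{lemma}
\begin{proof}
The differential operator $\psi=\rho f_1\colon\X\oplus\Omega^{r-1}\to\X$ kills exact forms and satisfies
\begin{equation}\label{eq:psi}
\psi[e,e']=[\psi e,\psi e'] .
\end{equation}
Suppose that $\psi$ has order $k\ge1$ on some relatively compact chart, with principal symbol $\psi_k$. The left side of \eqref{eq:psi} has total order at most $k+1<2k+1$. So the part of the right side of order $k$ in $e$ and $k+1$ in $e'$ vanishes:
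\[
\langle p',\psi_k(p)v\rangle\,\psi_k(p')v'=0
\]
for all covectors $p,p'$ and fiber elements $v,v'$ at a point. This is a product of polynomials in $p'$, so $\psi_k=0$, a contradiction. Hence $\psi$ is a bundle map. If $r\ge2$ it kills all $(r{-}1)$-forms, since it kills the exact ones.

For a function $g$, the element $[e,ge']-g[e,e']-\rho(e)(g)\,e'$ is a form, and it is zero if $r=1$. Applying $\psi$ and using \eqref{eq:psi} gives $\big(\rho(e)-\psi(e)\big)(g)\,\psi(e')=0$. So at each point either $\psi=0$ or $\psi=\rho$. These conditions define disjoint closed sets, and $M$ is connected.
\end{proof}

\begin{proposition}\label{prop:zero}
If $r\le n$ and $s\le n+1$, the space $\Map_0$ is contractible.
\end{proposition}
\begin{proof}
Filter the complex in Lemma~\ref{lem:map}(2) by form degree. It suffices to show that each $(\A_+^{\bullet,q},\delta)$ is exact in ghost degrees $\le n+1$. Since $\delta$ is $C^\infty(M)$-linear, this can be checked on stalks. By \eqref{eq:untwist} we may then assume $\sigma=0$. The stalk is $\Omega^q_x\otimes\mathcal S_+$, where $\mathcal S=\R[\partial_K\xi^i,\partial_K\alpha_I]$, all $K$ are allowed, and $\mathcal S_+$ is the part of positive degree.

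Consider the algebra isomorphism $\mathcal S\to\G$ that sends $\xi^i$ to $-dx^i$ and fixes the other generators $v$. It carries $\delta$ to $D$, because
\[
\delta v=D_0v-\xi^j\partial_jv\ \longmapsto\ D_0v+dv,\qquad \delta\xi^i\ \longmapsto\ d\xi^i=D(-dx^i).
\]
By Lemma~\ref{lem:formal}, $(\G,D)$ is quasi-isomorphic to $W_0/W_0^{\ge n+1}$. The algebra $W_0$ has no cohomology in positive degrees, so
\[
H^j(\mathcal S,\delta)\cong H^{j+1}(W_0^{\ge n+1})\qquad(j>0).
\]
Both $F$ and $c_1$ have weight at most $n$. By Lemma~\ref{lem:count}, $W_0^{\ge n+1}$ is therefore concentrated in degrees $\ge n+3$.
\end{proof}

\subsection{The anchored morphisms}

Call a triple $(\lambda,B,\mu)$ \emph{admissible} if it satisfies the conditions in Theorem~\ref{thmB}(2).

\begin{lemma}\label{lem:strict}
Let $r,s\ge1$, and let $(\lambda,B,\mu)$ be admissible. Then $\Psi_{\lambda,B,\mu}$ is a strict $L_\infty$-morphism. Under Lemma~\ref{lem:map} it corresponds to $\Theta(w)$, where $w=B+\lambda y-\mu u_1$.
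\end{lemma}
\begin{proof}
One has $dw-\tau=-\lambda F-\mu c_1\in W^{\ge s}$, so $\Theta(w)$ defines an anchored morphism. By \eqref{eq:div}, its part of form degree less than $s$ is $\beta=(e^\iota-1)B+\lambda\alpha+\mu\dv\xi$. By Proposition~\ref{prop:lin}, the generic form of $\Cour^{s-1}_\tau$ is then sent to
\[
\frac{\iota}{e^\iota-1}\,\beta=\iota B+\lambda\gamma+\mu\dv\xi .
\]
This is linear in $(\xi,\gamma)$, and it is the formula for $\Psi_{\lambda,B,\mu}$.
\end{proof}

\begin{proposition}\label{prop:anch}
Let $s\le n+1$. Each component of $\Map_\rho$ is contractible and contains $\Psi_{\lambda,B,\mu}$ for exactly one admissible triple.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:map} and the quasi-isomorphism $\overline W_s\to C$, we may work in $\overline W_s$. By Lemma~\ref{lem:count}, this complex equals $W_+$ in degrees less than $s$, and equals $W$ in degree $s$. Since $W_+$ is acyclic, $H^j(\overline W_s)=0$ for $j<s$. So the components are contractible.

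The set of components is the set of $w\in W$ of degree $s$ with $dw-\tau\in W^{\ge s}$, modulo $dW_+$. For such a $w$ the element $dw-\tau$ is closed. By Lemma~\ref{lem:count} it equals $-\lambda F-\mu c_1$ for unique constants $\lambda,\mu$ subject to the stated restrictions. Put $B=\varepsilon(w)$. Applying $\varepsilon$ gives $dB-\tau=-\lambda\sigma$, so $(\lambda,B,\mu)$ is admissible. This triple does not change when an element of $dW_+$ is added to $w$. Conversely, $w-(B+\lambda y-\mu u_1)$ is a closed element of $W_+$, and so lies in $dW_+$. Lemma~\ref{lem:strict} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:H0}
Let $r\le n$ and $s\le n+1$. The morphisms listed in Theorem~\ref{thmB} induce pairwise different maps on $H^0(\Cour^{r-1}_\sigma)=\X\oplus\Omega^{r-1}/d\Omega^{r-2}$.
\end{lemma}
\begin{proof}
The anchor distinguishes the zero morphism from the others. Let $(\lambda,B,\mu)$ be the difference of two admissible triples that induce the same map. Then $\lambda\omega+\iota_XB+\mu\dv X\in d\Omega^{s-2}$ for all $X\in\X$ and $\omega\in\Omega^{r-1}$, where $\Omega^{-1}=0$. Non-closed $(r{-}1)$-forms exist because $r\le n$, so $\lambda=0$.

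Now replace $X$ by $gX$. If $s=1$, this gives $\mu X(g)=0$, so $\mu=0$ and then $B=0$. If $2\le s\le n$, applying $d$ gives $dg\wedge\iota_XB=0$ for all $g$. Since $\iota_XB$ has degree less than $n$, it vanishes, and $B=0$. If $s=n+1$, then $B=0$ for degree reasons.
\end{proof}

Homotopic morphisms induce the same map in cohomology. Theorem~\ref{thmB} is therefore the combination of Lemma~\ref{lem:dich}, Propositions~\ref{prop:zero} and~\ref{prop:anch}, and Lemma~\ref{lem:H0}.

\begin{remark}[Locality is needed]\label{rem:nonlocal}
Let $M=S^1$. The Virasoro cocycle, applied to the anchors and regarded as taking values in the constants $\R\subset\Omega^0$, is the quadratic part of a morphism $\Cour^0_0\to\Cour^1_0$ with zero linear part. This morphism vanishes on $H^0$. A homotopy to zero would make the Virasoro cocycle a coboundary. By Theorem~\ref{thmB}, the morphism is thus not homotopic to any local one.
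\end{remark}

\subsection{The morphisms from \texorpdfstring{$\Cour^{r-1}_\sigma$ to $\Cour^r_0$}{twisted to untwisted Courant algebras}}

For $s=r+1$ and $\tau=0$, the admissible triples are $(0,B,0)$ with $B$ closed. The morphism $\Psi_{0,B,0}$ is the anchor followed by the inclusion of the sections of the graph of $B$.

Let $\bar d$ act on $\A^{g,q}$ as $(-1)^gd$. In other words, $\bar d$ is the de Rham differential applied without a Koszul sign.

\begin{proposition}\label{prop:Z}
For every $r\ge1$, sending the generic element $(\xi',\gamma')$ of $\Cour^r_0$ to
\begin{equation}\label{eq:Z}
\xi'=\xi,\qquad \gamma'=\frac{\iota}{e^\iota-1}\;\bar d\;\frac{e^\iota-1}{\iota}\,\gamma\;-\;\frac{\iota\,(1-e^{-\iota})}{2}\,\sigma
\end{equation}
defines a local $L_\infty$-morphism $\Cour^{r-1}_\sigma\to\Cour^r_0$. Its linear part is $X+\omega\mapsto X+d\omega$, and it is homotopic to $\Psi_{0,0,0}$.
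\end{proposition}
\begin{proof}
Let $\alpha^{\mathrm{odd}}$ be the sum of the $\alpha_q$ with $r-q$ odd, and put $\beta=-D\alpha^{\mathrm{odd}}$. By Lemma~\ref{lem:map}, $\beta$ defines an anchored morphism homotopic to $\Psi_{0,0,0}$. From $D_0\alpha_q=\widehat\sigma_q-d\alpha_{q-1}$ and $\widehat\sigma_q=\iota^{r+1-q}\sigma/(r+1-q)!$ we get
\[
\beta=\sum_{q<r}(-1)^{r-q}d\alpha_q-(\cosh\iota-1)\sigma=\bar d\alpha-\tfrac12(e^\iota-1)(1-e^{-\iota})\sigma .
\]
Proposition~\ref{prop:lin} turns this into \eqref{eq:Z}. The terms containing $\sigma$ are at least quadratic in $\xi$, so the linear part of $\gamma'$ is $\bar d\gamma$.
\end{proof}

For $r=1$, the quadratic component on $X+f$, $Y+g$ is, up to the overall sign convention, $\frac12(Xg-Yf)+\iota_X\iota_Y\sigma$; compare \cite[Thm.~7.1]{Zam}.

Any morphism with the linear part of Proposition~\ref{prop:Z} agrees with $\Psi_{0,0,0}$ on $H^0$. Theorem~\ref{thmB} then gives the uniqueness claimed in Corollary~\ref{corD}.

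The morphism of \cite{FM} is induced on homotopy fibers by an $L_\infty$-morphism $\Phi_\sigma\colon\g_{r,\sigma}\to\g_{r+1,0}$. Its linear part is $\Phi_1+\Phi_2(\sigma,-)$, in the notation of \cite[\S3.3]{FM}. On the quotients by the non-negative parts, this is
\[
X+\omega\longmapsto X+\iota_X\sigma+d\omega .
\]
So the morphism agrees with $\Psi_{0,\sigma,0}$ on $H^0$, which completes the proof of Corollary~\ref{corD}.

\begin{remark}
For $\sigma\ne0$, Lemma~\ref{lem:H0} shows that the morphism of \cite{FM} and the morphism \eqref{eq:Z} are not homotopic. The identification of the linear part with $X+\omega\mapsto X+d\omega$ at the end of \cite[\S3.3]{FM} holds after composing with the automorphism $\Psi_{1,-\sigma,0}$ of $\Cour^r_0$.
\end{remark}

\subsection{Morphisms without regularity assumptions}

Here $r$ and $s$ are arbitrary. The obstruction to the existence of a morphism is already visible on the Lie algebras $H^0$, and at that level the relevant cocycle is automatically local.

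\begin{proposition}\label{prop:abstract}
Suppose there is a homomorphism of Lie algebras $f\colon H^0(\Cour^{r-1}_\sigma)\to H^0(\Cour^{s-1}_\tau)$ with $\rho f=\rho$. Then $\tau=\lambda\sigma+dB$ for some $B\in\Omega^s$ and $\lambda\in\R$, with $\lambda=0$ unless $r=s$.
\end{proposition}
\begin{proof}
We may assume $s<n$, since otherwise $\tau=0$. We use the following fact twice: if a form of positive degree on an open set $U$ is killed by $\Lie_Y$ for every $Y$ compactly supported in $U$, then it is zero. To see this at a point, take $Y$ equal near that point to an Euler vector field centered there.

Put $\kappa_\tau(X+\omega)=\iota_X\tau+d\omega$ for $X\in\X$ and $\omega\in\Omega^{s-1}$. This map kills exact forms. By \eqref{eq:bracket} and the Cartan identities,
\[
\kappa_\tau[e,e']=\Lie_{\rho e}\kappa_\tau(e')-\Lie_{\rho e'}\kappa_\tau(e),\qquad d\kappa_\tau(e)=\Lie_{\rho e}\tau .
\]
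The linear map $\chi=\kappa_\tau\circ f\colon\X\oplus\Omega^{r-1}\to\Omega^s$ therefore kills exact forms and satisfies
\begin{equation}\label{eq:chi}
\chi[e,e']=\Lie_{\rho e}\chi(e')-\Lie_{\rho e'}\chi(e),\qquad d\chi(e)=\Lie_{\rho e}\tau .
\end{equation}

Suppose that $e$ vanishes on an open set $U$, and let $Y$ be compactly supported in $U$. Then $[e,Y]=0$, so $\Lie_Y\chi(e)=\Lie_{\rho e}\chi(Y)$, which vanishes on $U$. Hence $\chi(e)$ vanishes on $U$. By Peetre's theorem \cite{Pee}, a linear map between spaces of sections that does not increase supports is locally a differential operator. So $\chi$ is a $D_0$-cocycle in $\A^{1,s}$.

By Theorem~\ref{thm:comp} and Lemma~\ref{lem:count}, $\chi$ is cohomologous to the image of some $\lambda F+\mu c_1$, with $\lambda=0$ unless $r=s$. The image of $F$ is $\iota\sigma-d\alpha_{r-1}$, which is the cochain $\kappa_\sigma$. By \eqref{eq:div}, the image of $c_1=du_1$ is the cochain $X+\omega\mapsto d\dv X$. Thus, for some $B\in\Omega^s$,
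\[
\chi(X+\omega)=\Lie_XB+\lambda\kappa_\sigma(X+\omega)+\mu\,d\dv X .
\]
Apply $d$ and use \eqref{eq:chi}. This gives $\Lie_X(\tau-dB-\lambda\sigma)=0$ for all $X$, so $\tau=dB+\lambda\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
In (1), the condition is necessary by Proposition~\ref{prop:abstract} and sufficient by Lemma~\ref{lem:strict}. In (2), it is sufficient because $\Psi_{\lambda,B,0}$ is an isomorphism for $\lambda\ne0$.

Conversely, suppose that the two algebras are quasi-isomorphic. The lowest degree in which $\Cour^{r-1}_\sigma$ has cohomology is $1-r$, so $r=s$. Moreover, the Lie algebras $H^0$ are isomorphic.

The Lie algebra $\X$ has no nonzero abelian ideal. Indeed, if $X=\partial_1$ in some chart and $Y=(x^1)^2\partial_1$ near a point of that chart, then $[X,[X,Y]]\ne0$. It follows that $\ker\rho$ is the largest abelian ideal of $H^0$. The isomorphism therefore descends to an isomorphism $\X(M)\cong\X(M')$. Every such isomorphism is induced by a diffeomorphism $\phi\colon M\to M'$ \cite{Gra}.

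Pulling back by $\phi$, we obtain an isomorphism $H^0(\Cour^{r-1}_\sigma)\cong H^0(\Cour^{r-1}_{\phi^*\tau'})$ that commutes with the anchors. Proposition~\ref{prop:abstract}, applied to this isomorphism and to its inverse, gives $\R[\sigma]=\R\,\phi^*[\tau']$.
\end{proof}

\section{Outlook}\label{sec:out}

Our arguments leave two questions open.
\begin{itemize}
\item[Q1)] What are the continuous, possibly nonlocal, morphisms between higher Courant algebras? Theorem~\ref{thmC} decides when anchored ones exist. Remark~\ref{rem:nonlocal} shows that their classification involves the Gelfand--Fuks cohomology of $M$ with trivial coefficients.
\item[Q2)] Is the embedding of the multisymplectic observables \cite{MZ,FM} unique in a comparable sense, and what happens for the observables of the higher Dirac structures of \cite{Zam}? The proof of Lemma~\ref{lem:formal} uses all linear vector fields, so it does not apply to Hamiltonian ones.
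\end{itemize}

\appendix
\section{The cohomology of formal jets}\label{app}

We prove Lemma~\ref{lem:formal}. Throughout, $M=\R^n$, $\Gamma=0$ and $\sigma=0$. The reduction to invariants and the counting of indices follow Gelfand and Fuks \cite{GF,Fuk}. The additional point is to control the jets of $\alpha$.

\subsection{Proof of parts (1) and (2)}

Let $v$ be one of the generators $\partial_K\xi^i$, $|K|\geq1$, or $\partial_K\alpha_I$. Differentiating \eqref{eq:xi} and \eqref{eq:K} shows that the only term of $\delta v$ containing an undifferentiated $\xi$ is $-\xi^j\partial_jv$. This term cancels against $\Lie v=\xi^j\partial_jv$, so $D_0v\in\G$. Also $D_0\,dx^i=-dx^j\partial_j\xi^i\in\G$. Stability under $d$ is clear.

On the other hand, $D_0\xi^i=0$, and $D_0g=\xi^i\partial_ig$ for a function $g$. So $(\A_x,D_0)$ is the tensor product of $(\G,D_0)$ with $C^\infty_x[\xi^1,\dots,\xi^n]$, which is a copy of the stalk of the de Rham complex. The Poincar\'e lemma gives (1).

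By \eqref{eq:flat}, the curvature of $t\vartheta$ is $t\,d\vartheta+(t^2-t)\vartheta^2$. Hence $\Theta(c_i)=\tr(d\vartheta)^i$, the element $\Theta(u_i)$ lies in $\G$, and
\[
\Theta(u_i)_0=i\int_0^1(t^2-t)^{i-1}dt\cdot\tr\vartheta^{2i-1}.
\]
The integral is nonzero. By \eqref{eq:K}, $\Theta(F)=-D\alpha=-d\alpha_{a-1}$. This proves (2).

\subsection{Elimination of acyclic jets}

Write $f=-d\alpha_{a-1}=\sum_{|I|=a}f_I\,dx^I$. Let $P$ be the span of all the $\partial_K\alpha_I$, and let $P'\subset P$ be the span of $\alpha_0$ and all the $\partial_Kf_I$. Let $\G'\subset\G$ be the subalgebra generated by $P'$, the $dx^i$, and the derivatives of $\xi$. We have $D_0\alpha_0=0$ and $D_0f=0$. The second equation says $\delta f=-\Lie f$, and differentiating it shows that $\G'$ is stable under $D_0$.

Filter $\G$ and $\G'$ by the number of factors $\partial_K\xi^i$. The filtration is finite in each degree. On the associated graded algebra, $D_0$ is induced by a linear differential on $P$. Up to signs and a shift, this makes $P$ the continuous dual of the truncated de Rham complex with formal power series coefficients,
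\[
\Omega^0_{\mathrm{for}}\to\cdots\to\Omega^{a-1}_{\mathrm{for}} .
\]
Evaluation at the origin on the first term, together with $d$ on the last term, maps this complex onto $\R\oplus d\Omega^{a-1}_{\mathrm{for}}[1-a]$ with zero differential. By the formal Poincar\'e lemma this map is a quasi-isomorphism; for $a=1$ it is an isomorphism. Its dual is the inclusion $P'\subset P$. Graded symmetric powers preserve quasi-isomorphisms over $\R$. Hence $(\G',D_0)\to(\G,D_0)$ is a quasi-isomorphism.

\subsection{Invariant theory}

Write $\G'=\R[\vartheta^i_j]\otimes N$, where $N$ is generated by $P'$, the $dx^i$, and the $\partial_K\xi^i$ with $|K|\ge2$. The Lie algebra $\gl_n$ acts on $N$ through the tensor indices. The module $N$ is a direct sum of finite-dimensional tensor representations, and so is semisimple.

\begin{lemma}\label{lem:inv}
For $q\le n$, the part of $N^{\gl_n}$ of form degree $q$ has as a basis the graded-commutative monomials
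\[
\alpha_0^{\,l}\,f^k\prod_i\big(\tr(d\vartheta)^i\big)^{m_i},\qquad ka+\sum_i im_i=q ,
\]
where $l\le1$ if $r$ is odd and $k\le1$ if $r$ is even.
\end{lemma}
\begin{proof}
The generator $\alpha_0$ is free and invariant, so we may ignore it.

\emph{The monomials span.} By semisimplicity and the first fundamental theorem of invariant theory, the invariants are spanned by complete contractions of upper with lower indices in products
\[
\partial_{K_1}\xi^{i_1}\cdots\partial_{K_m}\xi^{i_m}\;\partial_{L_1}f_{I_1}\cdots\partial_{L_k}f_{I_k}\;dx^{j_1}\cdots dx^{j_q},\qquad |K_\ell|\ge2 .
\]
Consider a nonzero contraction. Derivatives commute and the $dx^j$ anticommute, so at most one $dx$ is contracted with any given $\partial_K\xi^i$. At most $a$ of them are contracted with any given $\partial_Lf_I$. Otherwise either two of them would meet $L$, or they would produce a derivative of $df=0$.

Thus at least $\sum(|K_\ell|-1)+\sum|L_\ell|$ lower indices remain. They must be contracted with the $m$ upper indices $i_1,\dots,i_m$. This forces $|K_\ell|=2$ and $|L_\ell|=0$ for all $\ell$. It also forces each $\partial_K\xi^i$ to meet exactly one $dx$, and each $f_I$ to meet exactly $a$. The contraction is therefore a multiple of $f^k$ times a product of traces of powers of $d\vartheta$.

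\emph{The monomials are independent.} Monomials with different $k$ have different polynomial degrees in the $f_I$, so fix $k$ and put $m=q-ka$. The products of traces are indexed by the partitions of $m$. Choose a permutation $\pi$ of $\{1,\dots,m\}$, and split $\{m+1,\dots,q\}$ into blocks $I_1,\dots,I_k$ of size $a$. Here we use $q\le n$.

The $f_I$ are linearly independent, because every constant $a$-form is exact. We may therefore set all of them to zero except $f_{I_1},\dots,f_{I_k}$. We also set all second derivatives of $\xi$ to zero except $\partial_j^2\xi^{\pi(j)}$ for $j\le m$. Then $f^k$ becomes $k!\prod_\ell f_{I_\ell}dx^{I_\ell}$. The only nonzero entries of $d\vartheta$ are $z_j=-dx^j\,\partial_j^2\xi^{\pi(j)}$ (no sum), in the positions $(\pi(j),j)$. These entries are even and square to zero, so
\[
\tr(d\vartheta)^i\longmapsto i\sum_{\substack{Z\text{ a cycle of }\pi\\ |Z|=i}}\ \prod_{j\in Z}z_j .
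\]
The monomial indexed by the cycle type of $\pi$ becomes a nonzero multiple of $z_1\cdots z_m\prod_\ell f_{I_\ell}dx^{I_\ell}\neq0$. The monomials indexed by the other partitions become zero. Letting $\pi$ vary proves independence.
\end{proof}

\subsection{Proof of part (3)}

Filter $\G'$ by the ghost degree of the factor $N$. This filtration is again finite in each degree. On the associated graded algebra, $D_0$ is given by \eqref{eq:flat} on $\vartheta$, and by the terms linear in $\vartheta$ on the generators of $N$. This is the Chevalley--Eilenberg complex of $\gl_n$ with coefficients in $N$.

For a semisimple finite-dimensional $\gl_n$-module $V$, one has $H(\gl_n,V)=H(\gl_n)\otimes V^{\gl_n}$. Moreover, $H(\gl_n)$ is the exterior algebra on the classes $\tr\vartheta^{2i-1}$, $1\le i\le n$; see \cite{HS,Fuk}. By Lemma~\ref{lem:inv} and part (2), all elements of
\[
\R[\tr\vartheta,\tr\vartheta^3,\dots,\tr\vartheta^{2n-1}]\otimes N^{\gl_n}
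\]
are $D_0$-closed. The inclusion of this algebra in $\G'$ is a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism. So this algebra is $H(\G,D_0)$. By Lemma~\ref{lem:inv} and part (2) again, $\gr\Theta$ maps the monomial basis of the weight $q$ part of $W_0$ to a basis of its part of form degree $q$, for every $q\le n$. This completes the proof of Lemma~\ref{lem:formal}. \qed

\end{document}
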